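# Geodesic knots and closed orbits in hyperbolic 3–manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the closed orbits of a pseudo-Anosov flow on a finite volume hyperbolic 3–manifold with the closed geodesics homotopic to them. Parlak and Segerman conjectured, on computational evidence, that some closed orbit always fails to be isotopic to its geodesic. We prove this for both closed and cusped manifolds, and show that the number of crossing changes required is unbounded. We also show that geodesics have the universal property which Ghrist found for orbits: every link in $S^3$ is isotopic to a union of closed geodesics in the complement of any given hyperbolic knot. Both proofs use families of closed curves which spiral ever longer as they approach a limiting infinite curve.

## 1 Introduction

A *geodesic knot* in a hyperbolic 3–manifold is a simple closed geodesic, and a *geodesic link* is a finite disjoint union of these. All our manifolds are orientable and of finite volume. Kuhlmann [12] showed that a cusped manifold has infinitely many geodesic knots. By recent work of Luo and Marković [15] and of Han and Yang [9], almost every closed geodesic is simple. Much less is known about which knots these geodesics are.

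Flows provide natural candidates. Let $\varphi$ be a transitive pseudo-Anosov (possibly Anosov) flow on a closed 3–manifold $N$. Let $\Lambda$ be a finite, possibly empty, union of closed orbits such that $M=N-\Lambda$ is hyperbolic. We call the restriction to $M$ a *drilled pseudo-Anosov flow*. Transitivity is automatic when $\Lambda$ is empty [1], and is part of the setting of [19] otherwise.

**Question 1.** Can every closed orbit of a drilled pseudo-Anosov flow be isotopic to a geodesic knot?

The answer was known for some individual flows. Miller [17] found that many closed orbits of the suspension flow on the figure-eight knot complement are geodesic up to isotopy, but that some are not. Parlak and Segerman [19, Section 10] found non-geodesic orbits for all the flows given by geometric veering triangulations with at most ten tetrahedra. They conjectured that such orbits exist for every flow. We prove their conjecture.

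**Theorem 1.1.** *Every drilled pseudo-Anosov flow on a hyperbolic 3–manifold has infinitely many closed orbits which are not isotopic to geodesics. Indeed, for each $k\ge0$, infinitely many closed orbits with loxodromic holonomy cannot be turned into geodesic knots by isotopy and at most $k$ crossing changes.*

A flow on a closed manifold is *quasigeodesic* if its orbits lift to quasigeodesics, which are then uniform [3]. Suspension flows are examples [22]. For such flows geodesic orbits are exceptional.

**Theorem 1.2.** *For a quasigeodesic pseudo-Anosov flow on a closed hyperbolic 3–manifold, the union of the closed orbits isotopic to geodesic knots is nowhere dense.*

Ghrist [8] proved that every link type in $S^3$ occurs among the closed orbits of the figure-eight suspension flow. Since orbits need not be geodesic, this does not tell us which link types occur among the geodesics. That question is part of the characterisation problem studied in [17], and we answer it for every hyperbolic link complement.

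**Theorem 1.3.** *Let $K\subset S^3$ be a hyperbolic knot or link. Every link in $S^3$ is isotopic, in $S^3$, to infinitely many geodesic links of $S^3-K$.*

The idea behind all three theorems comes from [12]. There a fixed isometry is multiplied by a large element of a cusp group. The resulting closed geodesics spiral into the cusp and approach an infinite geodesic, and their position relative to their translates is read off from explicit endpoints. Spiralling about a closed geodesic is treated in [13].

We first apply this idea to an orbit which spirals $n$ times about a closed orbit. It stays in one quadrant between the stable and unstable leaves, while the corresponding geodesic turns according to parallel transport. The two rules differ by a fixed angle on each circuit, and the discrepancy accumulates as linking between two lifts. Such linking numbers are a form of the invariants of Kirk and Livingston [11] and Schneiderman [21]. This argument occupies Sections 2–4. In Sections 5 and 6 we return to the cusp, and let many arcs spiral with nearly the same slope.

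## 2 An infinite family of closed orbits

Write $M=\mathbb H^3/\Gamma$. A *rectangle* is a disc transverse to $\varphi$, with a product structure given by stable and unstable segments. A subrectangle is *tall* if it is a union of whole stable segments, and *wide* if it is a union of whole unstable segments.

We use a Markov partition [20, 2, 10] in the following form. There are finitely many disjoint rectangles, whose interiors miss $\Lambda$ and the singular orbits. There are also finitely many transitions, each flowing a tall subrectangle of one rectangle onto a wide subrectangle of one rectangle and preserving product structures. The rectangles and transitions are the vertices and edges of a directed graph $G$, with these properties.

- Every orbit segment between interiors of rectangles follows a path in $G$.
- Every bi-infinite path is followed by exactly one point of its zeroth rectangle. The set of points following its central $2j$ edges shrinks to this point as $j\to\infty$.

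We also use the standard fact that an orbit in the universal cover of $N$ meets a lifted rectangle at most once (see [7]). The same then holds in $\mathbb H^3$.

Fix one rectangle $R_1$. As $R_1-\Lambda$ is simply connected, we may use it as a basepoint. The orbit segments in $M$ which follow a given loop of $G$ at $R_1$ form a connected family, so they determine an element of $\Gamma$, the *class* of the loop. Concatenation of loops corresponds to multiplication of classes.

**Lemma 2.1.** *The classes of the loops at $R_1$ generate $\Gamma$.*

*Proof.* Let $W\subset\mathbb H^3$ be the union of the orbits meeting a fixed lift of $\operatorname{int}R_1$, and let $\Omega=\bigcup_{g\in\Gamma}gW$. These sets are open.

By transitivity, points of $M$ with dense forward and backward orbits are dense. The stable and unstable leaves of such a point lift into $\Omega$, since their orbits are asymptotic to a dense half-orbit. So in any product flow box, $\Omega$ contains a dense connected grid of stable and unstable plaques. Hence $\Omega$ meets the box in a dense connected set. These boxes cover the complement of the lifted singular orbits, which is connected. Thus $\Omega$ is connected.

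It follows that $\Gamma$ is generated by the elements $g\neq1$ with $gW\cap W\ne\emptyset$. For each of these, $g$ or $g^{-1}$ is represented by an orbit segment from $\operatorname{int}R_1$ to itself, and so is the class of a loop. ∎

Choose $x\in\operatorname{int}R_1$ with dense forward and backward orbit. Let $u$ be a loop at $R_1$ followed by a segment of this orbit extending far on both sides of $x$. Any orbit following $u$ passes close to $x$, and so is not in $\Lambda$. Let $R\subset R_1$ be the subrectangle of points whose past ends with $u$ and whose future begins with $u$. It is a compact subset of $M$.

**Definition.** A *return* is a loop of the form $uwu$, where $w$ is a loop at $R_1$, possibly empty.

Each return $a$ gives a map $\rho_a$ along the flow, from a tall subrectangle $H_a$ of $R$ onto a wide subrectangle of $R$. The orbit segments involved lie in $M$. We use the same letter for a return and its class. Returns form a semigroup, and by Lemma 2.1 they generate $\Gamma$, since $(uwu)(uu)^{-1}=uwu^{-1}$.

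**Lemma 2.2.** *There are returns $a$ and $b$ such that*

1. *$a$ is conjugate to $z\mapsto\kappa z$, where $|\kappa|>1$ and $\kappa$ is not a positive real number;*
2. *$\rho_a$ preserves the orientations of both the stable and the unstable segments;*
3. *$b$ does not preserve the axis of $a$.*

*Proof.* The condition $\operatorname{tr}^2g\in\mathbb R$ defines a real algebraic subset of $\mathrm{PSL}_2(\mathbb C)$. The Zariski closure of a semigroup is a group. So if every return satisfied the condition, all of $\Gamma$ would. This is impossible, as the invariant trace field of a finite volume manifold is not real [16, Theorem 3.3.7].

Some return is therefore loxodromic with non-real multiplier. Its square satisfies (1) and (2). Since the returns generate the non-elementary group $\Gamma$, one of them satisfies (3). ∎

Let $\gamma_{m,n}$ be the closed orbit whose itinerary is the periodic word $a^m\,b\,a^n\,b$. These are the orbits we shall study, with $n$ large and $m$ much larger.

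## 3 A normalised preimage in $\mathbb H^3$

Work in the upper half-space model, and normalise so that $a(z)=\kappa z$. Let $B=\mathbb H^3\cup\mathbb C_\infty$, regarded as a ball in $S^3=\mathbb R^3\cup\{\infty\}$ with the spherical metric. A *line* is an oriented arc in $B$ meeting $\mathbb C_\infty$ exactly in its two distinct endpoints.

Identify $R$ with its base lift to $\mathbb H^3$. The orbit of a point of $R$ with itinerary $\cdots g_{-2}g_{-1}\cdot g_0g_1\cdots$ passes through
$$\ldots,\quad g_{-1}^{-1}R,\quad R,\quad g_0R,\quad g_0g_1R,\quad\ldots$$
We parametrise it so that each return takes unit time. When only $a$ and $b$ occur, the pieces have uniformly bounded hyperbolic diameter.

Let $A$ be the orbit with constant itinerary $a$. It is an $a$–invariant line from $0$ to $\infty$, meeting $R$ in the fixed point $p$ of $\rho_a$. Let $Y_n$ be the orbit with itinerary
$$\cdots aab\cdot a^n\,b\,aa\cdots .$$
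Its backward and forward endpoints are
$$z_-=b^{-1}(0),\qquad z_+=\kappa^n\,b(\infty).\tag{1}$$

Two loxodromics of $\Gamma$ with a common fixed point have the same axis, and no element of $\Gamma$ reverses a geodesic. By Lemma 2.2(3) it follows that $z_\pm\in\mathbb C^*$. It also follows that $w_n=ba^nb$ cannot send $\infty$ to $0$, which says that $z_+\neq z_-$. So $Y_n$ is a line disjoint from $A$.

**Lemma 3.1.** *Fix $n$. For large $m$, the orbit $\gamma_{m,n}$ has loxodromic holonomy, and has lifts $A_m$ and $Y_{m,n}$ which converge uniformly in $B$ to $A$ and $Y_n$ as $m\to\infty$.*

*Proof.* Take $A_m$ to cross $R$ in the middle of a block $a^m$. Take $Y_{m,n}$ to cross $R$ at the start of the block $a^n$. Their itineraries converge to those of $A$ and $Y_n$, so the orbits converge on compact time intervals.

Both $A$ and $Y_n$ are quasigeodesics, the latter because it is the union of two quasigeodesic rays with distinct endpoints. Every segment of $A_m$ or $Y_{m,n}$ of duration less than $m-2$ is uniformly close to a translate of a segment of $A$ or $Y_n$. By the local-to-global principle [5, Chapter 3], these lifts are uniform quasigeodesics for large $m$. This gives loxodromic holonomy, and also uniform convergence in $B$. ∎

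Call $n$ *admissible* if $z_+/z_-$ is not a negative real number and $w_n(\infty)\neq\infty$. By (1) and Lemma 2.2(1), the first condition cannot fail for two consecutive values of $n$. The second fails for at most one value. So infinitely many $n$ are admissible.

## 4 An infinite subfamily is not geodesic

For a line $X$, let $X^*$ be the mirror image, in the lower half-space, of the geodesic with the same endpoints. Then $X\cup X^*$ is an oriented closed curve in $S^3$.

**Definition.** Lines $X$ and $Y$ are *skew* if $X\cup X^*$ and $Y\cup Y^*$ are disjoint. In that case $\operatorname{lk}(X,Y)$ is the linking number of these two curves.

Being skew is an open condition in the uniform topology, and $\operatorname{lk}$ is locally constant. For admissible $n$, the lines $A$ and $Y_n$ are skew.

**Lemma 4.1.** *Let $X$ and $Y$ be skew lifts of a knot in $M$. If isotopy and at most $k$ crossing changes turn the knot into a geodesic knot, then $|\operatorname{lk}(X,Y)|\le2k$.*

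*Proof.* The lifted homotopy moves points a bounded hyperbolic distance, so it fixes the endpoints and the arcs $X^*,Y^*$. At its end $X$ and $Y$ are geodesics. Reflection in $\mathbb C_\infty$ then reverses the orientation of $S^3$ and of both closed curves, so their linking number is zero.

Each crossing change lifts to one $\Gamma$–orbit of crossings. The stabilisers of $X$ and $Y$ intersect trivially, so at most two of these crossings are between $X$ and $Y$. Each of them alters the linking number by one. ∎

**Lemma 4.2.** *As $n\to\infty$ through admissible values, $|\operatorname{lk}(A,Y_n)|\to\infty$.*

*Proof.* For $0\le j\le n$, the line $Y_n$ meets $a^jR$ at a point $a^jp_j$. Here $p_j\in R-\{p\}$, and $p_{j+1}=\rho_a(p_j)$ for $j<n$.

The stable and unstable segments through $p$ cut $R$ into at most four closed quadrants. It is enough to consider those $n$ for which $p_0$ lies in a given one. Let $Q$ be this quadrant with its corner $p$ removed. Then $Q$ is simply connected and misses $A$, and $Q\cap H_a$ is path connected. By Lemma 2.2(2), $\rho_a(Q\cap H_a)\subset Q$. Thus every $p_j$ lies in $Q$.

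Fix $q\in Q$. For $x\in Q\cap H_a$, consider the path which runs from $q$ to $x$ in $Q$, along the flow to $a\rho_a(x)$, and on to $aq$ in $aQ$. All these paths are homotopic in $B-A$. Call one of them $P$.

We now choose an angle function about $A$. The quotient $S=(B-\{0,\infty\})/\langle a\rangle$ is a solid torus. In it $A$ covers an embedded circle $\bar A$ generating $\pi_1S$. Embed $S$ in $S^3$. Linking number with $\bar A$ is then represented by a map $S-\bar A\to\mathbb R/\mathbb Z$, which we may take to have degree one on the meridian of $S$. Adding a map which extends over $S$, we arrange that it has degree zero on the image of $P$. Its pullback is an $a$–invariant map
$$f\colon B-A\to\mathbb R/\mathbb Z$$
of degree one on the unit circle of $\mathbb C^*$.

The space $B-A$ is a deformation retract of $S^3-(A\cup A^*)$. So, up to one overall sign, the degree of $f$ on a loop is its linking number with $A\cup A^*$. Vertical projection homotopes $Y_n^*$, missing $A\cup A^*$, to the straight segment $s_n\subset\mathbb C^*$ from $z_+$ to $z_-$. Therefore $\pm\operatorname{lk}(A,Y_n)$ is the net change of $f$ along $Y_n$ followed by $s_n$. We compute this in three parts.

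*The spiralling arc.* Let $F$ be a real lift of $f|_Q$. By the choice of $P$, the change of $f$ along the flow from $x\in Q\cap H_a$ to $a\rho_a(x)$ is $F(\rho_a(x))-F(x)$. So the change along $Y_n$ from $p_0$ to $a^np_n$ is $F(p_n)-F(p_0)$.

As $n\to\infty$, the points $p_0$ and $p_n$ converge to the points $p^-$ and $p^+$ with itineraries $\cdots aab\cdot aa\cdots$ and $\cdots aa\cdot baa\cdots$. The orbits of $p^-$ and $p^+$ each have an endpoint in $\mathbb C^*$, so they differ from $A$. Hence $p^\pm\in Q$, and this contribution is bounded.

*The two rays.* The backward rays from the points $p_0$ all have the same itinerary. They therefore converge uniformly in $B$ to the backward ray from $p^-$. Together with its endpoint $b^{-1}(0)$, that ray is a compact subset of $B-A$. So the change of $f$ along these rays is bounded. After applying $a^{-n}$, the same argument treats the forward rays from $a^np_n$.

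*The segment.* Let $F_0(\zeta)$ be a real lift of $f(e^\zeta)$. Then $F_0(\zeta+2\pi i)=F_0(\zeta)+1$. By $a$–invariance there is a choice of logarithm $\log\kappa=\ell+i\psi$ for which $F_0(\zeta+\ell+i\psi)=F_0(\zeta)$. Hence
$$F_0(\zeta)=\frac1{2\pi}\Bigl(\operatorname{Im}\zeta-\frac{\psi}{\ell}\operatorname{Re}\zeta\Bigr)+O(1),$$
the error being doubly periodic. Along $s_n$ the argument changes by less than $\pi$. By (1), the logarithm of the modulus changes by $-n\ell+O(1)$. So $f$ changes by $n\psi/2\pi+O(1)$.

Altogether,
$$|\operatorname{lk}(A,Y_n)|=\frac{n|\psi|}{2\pi}+O(1).$$
Since $\kappa$ is not a positive real number, $\psi\ne0$. ∎

We can now answer Question 1.

**Theorem 1.1.** *For each $k\ge0$, a drilled pseudo-Anosov flow has infinitely many closed orbits with loxodromic holonomy which cannot be turned into geodesic knots by isotopy and at most $k$ crossing changes.*

*Proof.* By Lemma 4.2, fix an admissible $n$ with $|\operatorname{lk}(A,Y_n)|>2k$. By Lemma 3.1, for all large $m$ the lifts $A_m$ and $Y_{m,n}$ of $\gamma_{m,n}$ are skew and have this same linking number. Lemma 4.1 then applies to $\gamma_{m,n}$.

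It remains to see that these orbits are infinite in number. The line $A_m$ is invariant under an element $a^iw_na^j$, which does not fix $\infty$. So $A_m\ne A$, while $A_m\to A$. The lifts of finitely many closed orbits form a locally finite family, so this requires infinitely many distinct orbits $\gamma_{m,n}$. ∎

*Proof of Theorem 1.2.* Fix an admissible $n$ with $\operatorname{lk}(A,Y_n)\ne0$. As the orbits are uniform quasigeodesics, the line through $x\in\mathbb H^3$ depends continuously on $x$ in the uniform topology. So there are open sets $O_1$ meeting $A$ and $O_2$ meeting $Y_n$ such that any orbit through $O_1$ and any orbit through $O_2$ are skew, with nonzero linking number. By Lemma 4.1, a closed orbit meeting the projections of both sets is not isotopic to a geodesic knot.

Some dense orbit meets both projections. Hence so does every orbit through some nonempty open set $O\subset M$. The closure of the union of the geodesic orbits is thus an invariant set missing $O$. It contains no dense orbit, so it has empty interior. ∎

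Note that some finite path in $G$ forces an orbit to enter $O$. Forbidding a word strictly lowers the entropy of an irreducible shift of finite type [14, Corollary 4.4.9]. So in Theorem 1.2, only an exponentially small proportion of the cycles of $G$ of length at most $n$ give geodesic orbits.

## 5 Long arcs and tails in a cusp

We turn to Theorem 1.3. Now let $M=S^3-K=\mathbb H^3/\Gamma$, and fix a component $K_0$ of $K$. Place its cusp at $\infty$, with translation lattice $\mathbb Z+\mathbb Z\lambda$, where $1$ is the meridian and $\operatorname{Im}\lambda>0$. Let $T=\mathbb C/(\mathbb Z+\mathbb Z\lambda)$.

For large $h$, the horoball $\{(z,t):t\ge h\}$ covers an embedded cusp neighbourhood $U_h$, and $U_h\cup K_0$ is a solid torus. We call $\operatorname{Im}z$, taken modulo $\operatorname{Im}\lambda$, the *level* of a point. Over an interval $I$ of levels shorter than $\operatorname{Im}\lambda$, the map
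$$(z,t)\mapsto\bigl((h/t)\,e^{2\pi i\operatorname{Re}z},\ \operatorname{Im}z\bigr)$$
identifies the solid torus with $D^2\times I$, with $K_0$ as its axis.

**Definition.** A *chord* is a geodesic both of whose ends run up this cusp. Each end is a vertical ray over a point of $T$, called a *foot* of the chord.

In $S^3$, each end of a chord converges to the point of $K_0$ at the level of its foot. Given finitely many disjoint simple chords, we always take $h$ so large that they meet $U_h$ only in their end rays.

Call one foot of a chord $\sigma$ *near* and the other *far*, and let $z\in\mathbb C$ cover the near foot. The vertical line over $z$ covers $\sigma$. Some $g\in\Gamma$ sends $z$ to $\infty$, and it has the form
$$g(z+v)=z'-\frac1{c^2v},\tag{2}$$
where $z'$ covers the far foot.

For $|v|>2h$, the geodesic $[z,z+v]$ consists of a *long arc* at height at least $h$ and two *tails* below that height. By (2), $g$ takes the tail at $z$ to a vertical ray over $z'-1/(c^2v)$. For a large constant $v_0$, the tails at $z$ with $v_0\le|v|\le\infty$ thus form a family of parallel rays over a small disc about $z'$. We call their union the *tube* of $\sigma$.

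If $\sigma$ is simple and $v_0$ is large, the tube embeds in $M$. It then meets $U_h$ only in its *base*, a small disc at height $h$ about the near foot, and in vertical rays close to the far foot. Disjoint simple chords have disjoint tubes when $v_0$ is large.

The first lemma closes up chords, by the spiralling construction of [12]. A similar description of spiralling arcs is used for unknotting tunnels in [4].

**Lemma 5.1.** *Let $P\subset S^3$ be a link, each component of which is made alternately of simple chords and nondegenerate arcs of $K_0$. Then $P$ is isotopic in $S^3$ to geodesic links of arbitrarily large length.*

*Proof.* Consider a component $\sigma_1J_1\cdots\sigma_rJ_r$, with indices taken cyclically. Let $z_i,z_i',g_i,c_i$ be as in (2) for $\sigma_i$, with the initial foot as the near one. Choose $v_i$ so that $z_i'+v_i$ covers the initial foot of $\sigma_{i+1}$ and $\operatorname{Im}v_i$ is the signed change of level along $J_i$. Put $u_i=v_i+n$, and let $T_i\in\Gamma$ be the translation taking $z_i'+u_i$ to $z_{i+1}$.

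For large $n$, the cyclic systems
$$x_i=\frac{-1}{c_i^2(u_i+x_{i+1})},\qquad y_i=\frac1{c_i^2(u_{i-1}-y_{i-1})}$$
are given by contractions of the unit polydisc. They have solutions of size $O(1/n)$. By (2), $T_ig_i$ takes $z_i+x_i$ to $z_{i+1}+x_{i+1}$, and $g_iT_{i-1}$ takes $z'_{i-1}+y_{i-1}$ to $z_i'+y_i$. So $T_rg_r\cdots T_1g_1$ determines a closed geodesic having the lifts
$$[\,z_i'+y_i,\ z_i'+u_i+x_{i+1}\,],\qquad 1\le i\le r.$$
This closed geodesic is the union of the long arcs of these lifts and $r$ connecting arcs. As $n\to\infty$, the connecting arcs converge smoothly to the compact arcs $\sigma_i-\operatorname{int}U_h$.

Do this for every component. Choose disjoint intervals $I_i\subset K_0$ containing the $J_i$ in their interiors. For large $n$, the $i$th long arc lies in the ball $D^2\times I_i$. Its level is strictly monotone, since $\operatorname{Im}v_i\neq0$. It is therefore embedded and unknotted in that ball. The link $P$ also meets the ball in one unknotted arc, made of two radii and $J_i$.

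Outside these balls the two families of arcs are $C^1$–close. So the closed geodesics form a link isotopic to $P$, and its length tends to infinity with $n$. ∎

We also need a large supply of disjoint chords.

**Lemma 5.2.** *Given $r$ and $E>1$, there are disjoint simple chords $\sigma_1,\dots,\sigma_r$ and a level $y$ such that the near and far feet of $\sigma_j$ have levels $y+t_j$ and $y-t_j$, where*
$$0<t_j<\tfrac18\operatorname{Im}\lambda,\qquad t_{j+1}\ge Et_j.$$

*Proof.* As in [12], let $\tau$ be the simple chord through a point of self-tangency of the maximal cusp neighbourhood. Take $z,z',c$ as in (2), and let $e\neq e'$ be the feet covered by $z,z'$.

Put $v_n=n+\lambda$ and $\zeta_n=1/(c^2v_n)$, and let $\eta_n$ be the chord covered by $[z,z+v_n]$. For large $n$ both of its tails lie in the tube of $\tau$, and its feet are $e'\pm\zeta_n$. Moreover $\operatorname{Im}\zeta_n$ is nonzero and tends to zero. So a sufficiently rapidly increasing sequence of values of $n$, listed in reverse, gives the required levels. We must choose it so that the chords are simple and disjoint.

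The tails are distinct rays of the tube, so they are disjoint. The long arc of $\eta_n$ projects injectively into the simple closed geodesic $C_n\subset T$ through $e$ in the direction $v_n$, and its projection misses $e$. Below any fixed height, this long arc converges to the vertical ray over $e$ as $n\to\infty$. It therefore misses the long arc of $\eta_m$ when $n$ is large compared with $m$.

It remains to keep the long arcs away from the end rays. For this it suffices that $e'\pm\zeta_m\notin C_n$ for all chosen $m$ and $n$.

For real $\xi,\upsilon$ put $\chi_n(\xi+\upsilon\lambda)=\xi-n\upsilon$. A point $e+\zeta$ lies on $C_n$ exactly when $\chi_n(\zeta)\in\mathbb Z$. Write $z'-z=\xi_0+\upsilon_0\lambda$, where $(\xi_0,\upsilon_0)\notin\mathbb Z^2$. We exclude three sets of $n$.

(i) *Those with $e'\in C_n$.* This set contains no two consecutive integers, so its upper density is at most $1/2$.

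(ii) *Those with $e'\pm\zeta_n\in C_n$.* We have
$$\chi_n(\zeta_n)=-\operatorname{Im}\bigl(c^{-2}\,\bar v_n/v_n\bigr)/\operatorname{Im}\lambda .$$
This sequence converges, and takes each value at most twice. The excluded $n$ satisfy $\xi_0-n\upsilon_0\pm\chi_n(\zeta_n)\in\mathbb Z$. If $\upsilon_0$ is rational, there are only finitely many. If $\upsilon_0$ is irrational, they have density zero by equidistribution.

(iii) *Those with $e'\pm\zeta_m\in C_n$ for an earlier choice $m$.* Put $\upsilon=\upsilon_0\pm\operatorname{Im}\zeta_m/\operatorname{Im}\lambda$. For a given $m$ and sign, any two such $n$ differ by an integer $d$ with $d\upsilon\in\mathbb Z$. As $m\to\infty$, the number $\upsilon$ tends to $\upsilon_0$ without equalling it. So the least such positive $d$, if there is one, tends to infinity. Taking every choice large, we make the total upper density of these sets at most $1/4$.

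At each of the $r$ stages, arbitrarily large $n$ therefore remain. By (i), $e'$ lies on none of the earlier curves $C_m$. Hence neither do the points $e'\pm\zeta_n$, once $n$ is large. ∎

## 6 Every link type is geodesic

We use the following theorem of Negami [18]. *For every link type there is an $r$ such that every embedding of the complete graph on $r$ vertices in $\mathbb R^3$, with straight edges, contains that link as a union of cycles.* We shall fit such a graph into the cusp.

**Theorem 1.3.** *Every link $L\subset S^3$ is isotopic in $S^3$ to infinitely many geodesic links of $S^3-K$.*

*Proof.* A sublink of a geodesic link is geodesic. So we may replace $L$ by its split union with its mirror image, and then ignore reflections. Let $r$ be given by Negami's theorem, and put $\delta=1/(4r+4)$. Take chords $\sigma_j$ from Lemma 5.2, with $E\ge1/\delta$ large in terms of $r$. Translate coordinates so that $y=0$, and fix $h$ and disjoint tubes. We take the tubes so thin that their far ends lie in small disjoint intervals about the levels $-t_j$.

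*Choosing the vertices.* We claim that there are arbitrarily large real $\omega$ for which the near feet have lifts
$$z_j=\theta_j+(\omega+i)t_j,\qquad \theta_j\in\mathbb R,\quad \Bigl|\theta_j-\frac j{r+1}\Bigr|\le\delta.\tag{3}$$
The values of $\omega$ allowed by the $j$th condition form intervals of length $2\delta/t_j$, recurring with period $1/t_j$. Since $t_{j+1}\ge t_j/\delta$, each of them contains an interval allowed by the next condition. This proves the claim.

For large $\omega$, no four of the $z_j$ lie on a circle or line. Indeed, consider indices $j_1<j_2<j_3<j_4$, which we abbreviate to $1,2,3,4$. The determinant with rows $(1,\operatorname{Re}z_k,\operatorname{Im}z_k,|z_k|^2)$, divided by $\omega^2$, differs by $O(1/\omega)$ from the determinant with rows $(1,\theta_k,t_k,t_k^2)$. The latter is a nonzero multiple, independent of $\omega$, of
$$t_2t_3t_4\sum_{k=1}^4\frac{\theta_k}{\prod_{l\ne k}(t_k-t_l)}=\theta_2-\theta_1+O(1/E).$$
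As $\theta_2-\theta_1\ge2\delta$, this is bounded away from zero once $E$ is large.

The geodesics $[z_j,z_k]$ are straight in the Klein model, and no four vertices are coplanar there. So they form an embedded complete graph. By Negami's theorem, some union of cycles $L_0\subset B$ has the link type of $L$.

*The long arcs.* The differences $|z_j-z_k|$ tend to infinity with $\omega$, so we may assume that all tails of $L_0$ lie in the tubes. By (3), its long arcs lie in the Euclidean convex set
$$\Sigma=\bigl\{(z,t):\ 0<\operatorname{Re}z-\omega\operatorname{Im}z<1,\quad 0<\operatorname{Im}z<\tfrac14\operatorname{Im}\lambda,\quad t\ge h\bigr\}.$$
No two points of $\Sigma$ differ by a nonzero lattice vector, so $\Sigma$ embeds in $U_h$. Its image misses the far ends of the tubes. Hence the edges of $L_0$ project to disjoint simple chords of $M$.

*The tails.* Suppose $z_j$ is a vertex of $L_0$, with neighbours $z_k$ and $z_l$. By (2), the two tails at $z_j$ run up the cusp over the points
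$$z_j'-\frac1{c_j^2(z_k-z_j)}\qquad\text{and}\qquad z_j'-\frac1{c_j^2(z_l-z_j)}.\tag{4}$$
These have different levels for large $\omega$. To see this, put $v=z_k-z_j$, $\Delta=t_k-t_j$ and $c=c_j$, and let $\omega\to\infty$. Then
$$\omega\operatorname{Im}\frac1{c^2v}\to\frac{\operatorname{Im}c^{-2}}{\Delta},\qquad\text{and, if $c^2$ is real,}\qquad \omega^2\operatorname{Im}\frac1{c^2v}\to-\frac1{c^2\Delta}.$$
Whether or not $c^2$ is real, we obtain a nonzero constant divided by $\Delta$, and $\Delta$ is different for $k$ and $l$.

Join the two ends by the short arc $J_j\subset K_0$ between their levels. The arcs $J_j$ are disjoint. Together with the chords they form a link $P\subset S^3$ as in Lemma 5.1.

*The link type.* Let $W_j$ be the band in the tube of $\sigma_j$ formed by the rays over the straight segment joining the two points (4). We view this band in two ways.

In $B$, all its rays end at $z_j$. So its closure is a triangle, across which the corner of $L_0$ at $z_j$ can be isotoped into the base of the tube.

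In $S^3$, its rays end at distinct points of $J_j$, because the level is strictly monotone along the segment. So its closure is an embedded disc, across which the two tails and $J_j$ can be isotoped to the same arc in the base.

In both cases the discs are disjoint from one another and from the rest of the link. Straighten each resulting arc within its base. We obtain a link $L_1\subset\Sigma$ which is isotopic to $L_0$, and whose projection is isotopic to $P$. Since $\Sigma$ is convex and embeds in $S^3$, the link $P$ has the type of $L$.

Lemma 5.1 now gives geodesic links of this type. Every one of their components can be made arbitrarily long, so each sublink is also realised infinitely often. ∎

We finish with two remarks. The proof of Theorem 1.3 uses only one cusp and its filling slope. It therefore applies to any Dehn filling of a cusped manifold, and to any link contained in a ball of the filled manifold. Also, the obstruction in Theorem 1.1 does not depend on whether the homotopic geodesic is simple. The two lifts of the geodesic which enter the argument are disjoint, so $\gamma_{m,n}$ is not isotopic to any sufficiently small perturbation of that geodesic either.

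## References

[1] T Barthelmé, C Bonatti, K Mann, *Non-transitive pseudo-Anosov flows*, arXiv:2411.03586.

[2] M Brunella, *Surfaces of section for expansive flows on three-manifolds*, J. Math. Soc. Japan 47 (1995).

[3] D Calegari, *Universal circles for quasigeodesic flows*, Geom. Topol. 10 (2006).

[4] D Cooper, D Futer, J S Purcell, *Dehn filling and the geometry of unknotting tunnels*, Geom. Topol. 17 (2013).

[5] M Coornaert, T Delzant, A Papadopoulos, *Géométrie et théorie des groupes*, Lecture Notes in Math. 1441, Springer (1990).

[6] T Barthelmé, K Mann, *Pseudo-Anosov flows: a plane approach*, arXiv:2509.15375 (general background for Section 2).

[7] S Fenley, L Mosher, *Quasigeodesic flows in hyperbolic 3–manifolds*, Topology 40 (2001).

[8] R Ghrist, *Branched two-manifolds supporting all links*, Topology 36 (1997).

[9] X H Han, B Yang, *Growth of simple closed geodesics in finite-volume hyperbolic manifolds*, arXiv:2608.29855.

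[10] I Iakovoglou, *Markovian families for pseudo-Anosov flows*, arXiv:2509.19530.

[11] P Kirk, C Livingston, *Type 1 knot invariants in 3–manifolds*, Pacific J. Math. 183 (1998).

[12] S M Kuhlmann, *Geodesic knots in cusped hyperbolic 3–manifolds*, Algebr. Geom. Topol. 6 (2006) 2151–2162.

[13] S M Kuhlmann, *Geodesic knots in closed hyperbolic 3–manifolds*, Geom. Dedicata 131 (2008).

[14] D Lind, B Marcus, *An introduction to symbolic dynamics and coding*, Cambridge Univ. Press (1995).

[15] Q Luo, V Marković, *Simple geodesics in closed hyperbolic manifolds*, arXiv:2608.29761.

[16] C Maclachlan, A W Reid, *The arithmetic of hyperbolic 3–manifolds*, Graduate Texts in Math. 219, Springer (2003).

[17] S M Miller, *Geodesic knots in the figure-eight knot complement*, Experiment. Math. 10 (2001) 419–436.

[18] S Negami, *Ramsey theorems for knots, links and spatial graphs*, Trans. Amer. Math. Soc. 324 (1991).

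[19] A Parlak, H Segerman, *Drilling veering triangulations with applications to pseudo-Anosov flows*, arXiv:2610.12302.

[20] M Ratner, *Markov partitions for Anosov flows on $n$–dimensional manifolds*, Israel J. Math. 15 (1973).

[21] R Schneiderman, *Algebraic linking numbers of knots in 3–manifolds*, Algebr. Geom. Topol. 3 (2003).

[22] A Zeghib, *Sur les feuilletages géodésiques continus des variétés hyperboliques*, Invent. Math. 114 (1993).
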